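\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Density of states on locally tree-like graphs]{Polynomial rates of convergence for the density of states on locally tree-like graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a weighted graph of bounded degree with few short cycles. The method of moments shows that its balls of radius $R$ determine the distribution of its eigenvalues on the energy scale $1/R$. We prove that they determine it on exponentially small scales: for $L\gtrsim\ln R$ the integrated density of states is determined on the scale $\ee^{-L}$, up to an error of order $L/R$. No regularity, independence or integrality is assumed. We give related estimates for the Green function and for the spectral measures of individual vertices.

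As a consequence, whenever graphs of bounded degree converge locally to a random tree, their integrated densities of states converge uniformly at a rate that is polynomial in the radius of the local approximation. The general bounds known so far are logarithmic in this radius.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a large sparse graph is governed by its local geometry. If a sequence of graphs converges locally, in the sense of Benjamini and Schramm, then the eigenvalue distributions converge weakly to the density of states of the limit. The standard example is McKay's theorem on regular graphs with few short cycles. We refer to \cite{AldLyo07,Bor16} for the general theory. For the usual models of sparse random graphs the limit is a tree, and a graph with $n$ vertices resembles this tree up to a radius $R$ comparable to $\ln n$.

In this article we ask how much is known about the spectrum once the local geometry is known up to the radius $R$.

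Geisinger \cite{Gei15} studied this question for the regular tree. For the adjacency matrix, and for random Schr\"odinger operators with independent potentials of bounded density, he showed that the integrated density of states and the local spectral measures are determined up to an error $C/R$, uniformly in the energy. His proof has two ingredients. The first $2R$ moments of the spectral measures agree, and the limiting measure has a bounded density. The Chebyshev--Markov--Stieltjes inequalities then give the result.

The second ingredient is special. The density of states of a Poisson Galton--Watson tree, for example, has a dense set of atoms \cite{Sal15}, and the usual proof of the Wegner estimate does not apply to singular or deterministic potentials. Without regularity, moments control the integrated density of states only after smoothing on the energy scale $1/R$. For matrices with integer entries this is enough to prove uniform convergence, by L\"uck's determinant bound \cite{Luc94} and its extension by Ab\'ert, Thom, and Vir\'ag \cite{AbeThoVir}; see also \cite{LoeUsc22,DonPogSch26}. However, the rates obtained in this way are logarithmic in $R$, hence doubly logarithmic in $n$.

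We show that on locally tree-like graphs the balls of radius $R$ contain much more spectral information than these moments provide. In Theorem~\ref{thm:ids} we prove that they determine the integrated density of states on the energy scale $\ee^{-L}$ up to an error $CL/R$. Thus a fixed accuracy is reached on the scale $\ee^{-cR}$. The theorem holds for arbitrary bounded edge weights and arbitrary potentials, and the error is optimal up to the factor $L$. Theorem~\ref{thm:local} gives corresponding estimates for the Green function and for local spectral measures.

With this resolution, logarithmic information about the limit is enough to give polynomial rates. For adjacency matrices we obtain the uniform rate $R^{-1/3}$ for \emph{every} limiting tree of bounded degree (Corollary~\ref{cor:adj}). To our knowledge this is the first polynomial rate in this generality. If the limiting density of states is H\"older continuous with any exponent, the rate is $\ln R/R$ (Corollary~\ref{cor:holder}). For Schr\"odinger operators on the regular tree we obtain polynomial rates for every bounded invariant potential (Corollary~\ref{cor:schr}).

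For particular random graphs much finer results are known. We mention the local laws for random regular graphs and random lifts \cite{BauHuaYau19,HuaYau24,HuaXu26} and the recent proofs of bulk universality \cite{HeHuaWan26,Ope26}. These results use the randomness of the whole graph. Our estimates hold for each individual graph. They do not improve the rate $1/R$ in the cases covered by \cite{Gei15}, and they give no information on eigenvalue spacings.

The proof uses the fact that the number of eigenvalues of $H$ below $t$ depends only on the quadratic form of $H-t$, so that it does not change under a change of coordinates. We write this number in terms of a scattering matrix on the edges of the graph and use a change of coordinates, or gauge, in $\mathrm{SL}_2(\R)$ at each edge. The states with energy very close to $t$ are the obstacle to a local formula. We show that on an edge that lies on no short cycle, all these states together occupy only one of the two available directions. This direction can be computed locally, and contracting it moves almost all these states away from resonance by a constant factor. After about $L$ repetitions, states at distance $\ee^{-L}$ from $t$ are resolved by polynomials of low degree.

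The scattering matrix and the associated counting formula are of the type introduced by Kottos and Smilansky \cite{KotSmi99,Smi07}. The idea of rescaling a matrix before estimating its rank or its inertia by moments appears in \cite{BarDviWigYeh11} and in the work of Kwan and Wigderson \cite{KwaWig24}. Measuring the progress of a rescaling by a potential function is standard in matrix scaling \cite{LinSamWig00}. The scalings in \cite{BarDviWigYeh11,KwaWig24} are diagonal and depend on the whole matrix. Here the point is to construct a gauge from the balls of radius $R$ alone, so that two unrelated graphs can be compared.

Section~\ref{sec:results} contains the notation and the results. In Section~\ref{sec:det} we construct the gauge and prove a deterministic estimate for a single finite graph. In Section~\ref{sec:proofs} we derive the results from this estimate. Two logarithmic bounds needed for the corollaries are proved in the appendix.

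\section{Notation and results}
\label{sec:results}

A \emph{network} is a locally finite simple graph together with a real symmetric matrix $H$, indexed by its vertices, such that $H_{xy}=0$ unless $x=y$ or $xy$ is an edge. We denote the network by $H$ as well. For an integer $d\ge2$, let $\mathcal G_d$ be the class of networks with degrees at most $d$ and with $|H_{xy}|\le1$ for $x\neq y$. The potential $H_{xx}$ is not restricted. A network in $\mathcal G_d$ defines a self-adjoint operator, since it is a bounded perturbation of a multiplication operator. For a vertex $x$ and $z\in\C_+$ we write
\[
\mu_x(I)=(\delta_x,\chi_I(H)\delta_x)\,,\qquad \Gamma(x,z)=(\delta_x,(H-z)^{-1}\delta_x)
\]
for the local spectral measure and the Green function. By $B_R(x)$ we denote the network induced on the vertices at distance at most $R$ from $x$, rooted at $x$ and considered up to isomorphism.

A random rooted network $(H,o)$ is \emph{sofic} if it is a local weak limit of finite networks in $\mathcal G_d$ with uniformly chosen roots. Finite networks with a uniformly chosen root are sofic, also if their entries are random. So is every unimodular random tree with arbitrary marks \cite{EleLip10,BenLyoSch15}; see \cite{AldLyo07} for the definitions. The density of states and the integrated density of states are
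\[
\sigma=\E[\mu_o]\,,\qquad N(t)=\sigma((-\infty,t])\,.
\]
For a finite network $N(t)$ is the proportion of eigenvalues that are at most $t$.

Unless stated otherwise, $C$ denotes absolute constants.

\subsection{General networks}

Let $(H,o)$ and $(H',o')$ be sofic random networks in $\mathcal G_d$, defined on a common probability space. Objects that belong to the second network carry a prime. For $R\in\N$ set
\[
\beta=\p[\,o\text{ lies on a cycle of length at most }R\,]\,,\qquad \tau=\p[B_R(o)\neq B_R(o')]\,.
\]
For an optimal coupling, $\tau$ is the total variation distance between the laws of the two balls. In the typical application $H$ is an infinite tree, so that $\beta=0$, and $H'$ is a finite graph. For $L\ge\ln(3dR)$ we put
\begin{equation}
\label{eq:eps}
\varepsilon=d\left(\frac LR+\beta+\tau\right).
\end{equation}

\begin{theorem}
\label{thm:ids}
For all $R\in\N$, $L\ge\ln(3dR)$, and $t\in\R$,
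\[
N(t-\ee^{-L})-C\varepsilon\ \le\ N'(t)\ \le\ N(t+\ee^{-L})+C\varepsilon\,.
\]
\end{theorem}

\begin{rem}
The term $L/R$ cannot be replaced by anything of smaller order than $1/R$. The cycle of length $2R+2$ has the same balls of radius $R$ as $\Z$. Its density of states has atoms of mass at least $1/(2R+2)$, while that of $\Z$ is H\"older continuous. We do not know whether the factor $L$ is necessary.
\end{rem}

The second result compares the two networks at their roots.

\begin{theorem}
\label{thm:local}
For all $R\in\N$, $L\ge\ln(3dR)$, $t\in\R$, and $\eta\ge\ee^{-L}$,
\begin{equation}
\label{eq:green}
\eta\,\E\left|\Gamma(o,t+i\eta)-\Gamma'(o',t+i\eta)\right|\le C\varepsilon
\end{equation}
and
\begin{equation}
\label{eq:local}
\E\left|\mu_o((-\infty,t])-\mu'_{o'}((-\infty,t])\right|\le CL\varepsilon+2\sigma\big([t-\ee^{-L},t+\ee^{-L}]\big)\,.
\end{equation}
\end{theorem}

To state the consequences we use the distances
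\[
\Delta=\sup_{t\in\R}|N(t)-N'(t)|\,,\qquad
\Delta_{\rm loc}=\sup_{t\in\R}\E\left|\mu_o((-\infty,t])-\mu'_{o'}((-\infty,t])\right|.
\]
The first is the Kolmogorov distance between the densities of states. The second is the quantity estimated in \cite{Gei15}.

\subsection{The adjacency matrix}

For unweighted graphs no assumption on the spectrum is needed. In particular, the density of states may have atoms.

\begin{corollary}
\label{cor:adj}
Let $H$ and $H'$ be adjacency matrices and assume that $\beta+\tau\le1/R$. Then
\[
\Delta\le CR^{-1/3}\,,\qquad \Delta_{\rm loc}\le CR^{-1/5}\,,
\]
with a constant $C$ that depends only on $d$.
\end{corollary}

For instance, suppose that a graph with $n$ vertices can be coupled to a unimodular tree up to the radius $R=\lfloor c\ln n\rfloor$, with failure probability at most $1/R$. Then the number of its eigenvalues in any interval $I$ is $n\sigma(I)+O(n(\ln n)^{-1/3})$.

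\subsection{Schr\"odinger operators}

For general weights and potentials the rate depends on the regularity of $\sigma$, but only weakly. Below, $|I|$ is the length of an interval $I$.

\begin{corollary}
\label{cor:holder}
Assume that $\sigma(I)\le c_0|I|^\alpha$ for all intervals $I$ and some $0<\alpha\le1$. If $R\ge2$ and $\beta+\tau\le1/R$, then
\[
\Delta\le C\,\frac{\ln R}R\,,\qquad \Delta_{\rm loc}\le C\,\frac{\ln^2R}R\,,
\]
with a constant $C$ that depends only on $d$, $c_0$, and $\alpha$.
\end{corollary}

Smoothing on the scale $1/R$ would give the rate $R^{-\alpha}$ here. On the regular tree $\mathcal T_d$ we obtain polynomial rates without assuming any regularity.

\begin{corollary}
\label{cor:schr}
Let $H$ be the sum of the adjacency matrix of $\mathcal T_d$ and a random potential that is bounded by $v_0$ and whose law is invariant under the automorphisms of $\mathcal T_d$. If $\tau\le1/R$, then
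\[
\Delta\le CR^{-1/2}\,,\qquad \Delta_{\rm loc}\le CR^{-1/3}\,,
\]
with a constant $C$ that depends only on $d$ and $v_0$.
\end{corollary}

\begin{rem}
Consider a uniformly random regular graph of degree $d\ge3$ with $n$ vertices, and let $R=\lfloor\frac14\log_{d-1}n\rfloor$. Asymptotically almost surely, at most $n^{3/4}$ of its balls of radius $R$ contain a cycle \cite[Lemma~4.2]{Gei15}. For independent, identically distributed potentials with any compactly supported law we therefore get $\Delta\le C(\ln n)^{-1/2}$ and $\Delta_{\rm loc}\le C(\ln n)^{-1/3}$. This removes the assumption of a bounded density from \cite[Theorem~2.3]{Gei15}, at the price of a smaller power of $\ln n$. We do not claim that the exponents in Corollaries~\ref{cor:adj} and~\ref{cor:schr} are optimal.
\end{rem}

\section{A deterministic estimate}
\label{sec:det}

For $z=t+i\eta\in\C_+$ we use the smoothed step function
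\[
\theta_z(\lambda)=-\frac1\pi\arg(\lambda-z)=\frac12-\frac1\pi\arctan\frac{\lambda-t}\eta\,.
\]
Thus $\tr\theta_z(H)$ counts the eigenvalues below $t$ with resolution $\eta$. We show that this number is close to a sum of local terms.

\begin{theorem}
\label{thm:det}
Let $R\in\N$, $L\ge\ln(3dR)$, and $z=t+i\eta$ with $\eta\ge\ee^{-L}$. There are Borel functions $F$ and $\hat\Gamma$ of finite rooted networks, depending only on $R$, $L$, and $z$, with the following properties. They satisfy $|F|\le C(1+\deg o)$ and $|\hat\Gamma|\le1/\eta$. For every finite network with $\max_x\sum_{y\ne x}|H_{xy}|\le d$,
\[
\Big|\tr\theta_z(H)-\sum_xF(B_R(x))\Big|+\eta\sum_x\big|\Gamma(x,z)-\hat\Gamma(B_R(x))\big|\le C\Big(\frac{mL}R+b\Big).
\]
Here $m$ is the number of edges, and $b$ is the number of edges that lie on a cycle of length at most $R$.
\end{theorem}

Throughout this section we fix such a network and write $\Gamma=(H-z)^{-1}$. We delete all edges with $H_{xy}=0$, which does not increase $m$ or $b$. For a matrix $A$ we set $\Re A=(A+A^*)/2$ and $\Im A=(A-A^*)/2i$, and we denote the transpose by $A^\top$. Logarithms are principal values. We will use the identity
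\begin{equation}
\label{eq:iminv}
-\Im(S+iD)^{-1}=(D+SD^{-1}S)^{-1}\,,\qquad S=S^*\,,\quad D>0\,.
\end{equation}

Two edges are neighbors if they share a vertex. By $\mathcal D_k(e)$ we denote the network formed by the edges that can be reached from the edge $e$ in at most $k$ steps, together with their endpoints.

\subsection{Gauges and the scattering matrix}

Let $\mathcal H=\bigoplus_e\C^2$ be the space of functions on the $2m$ oriented edges. For a matrix $A$ on $\mathcal H$ we write $A_e$ for its $2\times2$ diagonal block at the edge $e$. For a function $\psi$ on the vertices and for $\phi\in\mathcal H$ set
\[
(B_0\psi)(x,y)=|H_{xy}|^{1/2}\psi(x)\,,\qquad (J_0\phi)(x,y)=\operatorname{sgn}(H_{xy})\,\phi(y,x)\,.
\]
Note that $\|B_0\|^2\le d$ and $\|J_0\|\le1$. A \emph{gauge} is a block diagonal matrix $g=\bigoplus_eg_e$ with $g_e\in\mathrm{SL}_2(\R)$. Given a gauge we put $B=gB_0$, $J=gJ_0g^\top$, and
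\begin{equation}
\label{eq:MU}
M=2B\Gamma B^\top-J\,,\qquad U=(M-i)(M+i)^{-1}\,.
\end{equation}
Both matrices are complex symmetric. Since
\begin{equation}
\label{eq:ward}
\Im M=2\eta\,B\Gamma\Gamma^*B^\top\ge0\,,
\end{equation}
the scattering matrix $U$ is a contraction. If $g$ is replaced by $Ag$, then $M$ is replaced by $AMA^\top$.

For $s>0$ consider the matrix
\[
\mathcal X_s=\begin{pmatrix}H-z&\sqrt2B^\top\\ \sqrt2B&J-is\end{pmatrix}.
\]
Its imaginary part is negative definite. The Schur complement of $H-z$ is $-(M+is)$. Hence the lower row of blocks of $\mathcal X_s^{-1}$ is
\begin{equation}
\label{eq:row}
\big(\sqrt2(M+is)^{-1}B\Gamma\,,\ -(M+is)^{-1}\big)\,,
\end{equation}
and the upper left block is
\begin{equation}
\label{eq:Gs}
\Gamma_s=\Gamma-2\Gamma B^\top(M+is)^{-1}B\Gamma=\big(H-z-2B^\top(J-is)^{-1}B\big)^{-1}.
\end{equation}

The matrix $M$ depends on the whole network. The next lemma shows that $U$ is local, whatever the gauge.

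\begin{lemma}
\label{lem:local}
For every gauge the matrix $W=H-z-2B^\top(J-i)^{-1}B$ is diagonal. With $X=-\sqrt2(J-i)^{-1}BW^{-1}$ we have
\begin{equation}
\label{eq:Ulocal}
U=1+2i\big((J-i)^{-1}+XWX^\top\big)\,,\qquad (M+i)X=\sqrt2B\Gamma\,,\qquad \eta\|X\|^2\le1\,.
\end{equation}
In particular, the block of $U$ between two edges $e$ and $f$ vanishes unless they are equal or neighbors, and it is determined by the network and the gauge on $\mathcal D_1(e)$.
\end{lemma}

\begin{proof}
Let $e=xy$, $\kappa=\operatorname{sgn}H_{xy}$, and $p=(g_e^\top g_e)^{-1}$. Then $g_e^\top(J_e-i)^{-1}g_e$ is the inverse of
\[
\begin{pmatrix}-ip_{11}&\kappa-ip_{12}\\ \kappa-ip_{12}&-ip_{22}\end{pmatrix}.
\]
Since $\det p=1$, this matrix has determinant $-2\kappa(\kappa-ip_{12})$. So the off-diagonal entries of its inverse equal $\kappa/2$, and $W_{xy}=H_{xy}-\kappa|H_{xy}|=0$.

Now invert $\mathcal X_1$ by means of $W$, the Schur complement of $J-i$. The lower row of blocks is $(X,(J-i)^{-1}+XWX^\top)$. Comparing this with \eqref{eq:row} and using $U=1-2i(M+i)^{-1}$ gives the two identities in \eqref{eq:Ulocal}. Finally, by \eqref{eq:ward},
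\[
\eta XX^*=(M+i)^{-1}(\Im M)(M^*-i)^{-1}\le-\Im(M+i)^{-1}\le1\,.\qedhere
\]
\end{proof}

From now on we fix an integer $\ell\ge2$ and put $r=(\ell-1)/(\ell+1)$, so that $r^\ell\le\ee^{-2}$. For $s>0$ we define
\[
Y_s=M(M+is)^{-1}\,,\qquad Q_s=\Re Y_s\,,\qquad Q=Q_\ell\,.
\]
The matrices $Q_s$ are real and symmetric. Roughly speaking, $\tr Q$ counts the singular values of $M$ that exceed $\ell$, that is, the states that are still resonant in the given gauge. We have $Y_s=y_s(U)$, where
\[
y_s(u)=\frac{1+u}{1+u+s(1-u)}\,,\qquad\text{in particular}\quad y_\ell(u)=\frac{1+u}{(\ell+1)(1-ru)}\,.
\]
The function $y_s$ maps the closed unit disc onto the disc $\{y:|y|^2\le\Re y\}$, and
\begin{equation}
\label{eq:circle}
\Re y_s(\ee^{i\vartheta})=|y_s(\ee^{i\vartheta})|^2=\frac{\cos^2(\vartheta/2)}{\cos^2(\vartheta/2)+s^2\sin^2(\vartheta/2)}\,.
\end{equation}
The next lemma shows that $\tr Q$ bounds the error of a local formula.

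\begin{lemma}
\label{lem:approx}
Let $T\in\N$. For every gauge and every vertex $x$ there are numbers $F_x$ and $\hat\Gamma_x$ with $|F_x|\le C(1+\deg x)$ such that
\[
\Big|\tr\theta_z(H)-\sum_xF_x\Big|+\eta\sum_x|\Gamma(x,z)-\hat\Gamma_x|\le C\big(\tr Q+m\ell\,\ee^{-2T}\big)\,.
\]
They are given by fixed continuous functions of $H_{xx}$ and of the network and the gauge on the sets $\mathcal D_{T\ell+1}(e)$, where $e$ runs through the edges at $x$.
\end{lemma}

\begin{proof}
The two Schur complement formulas for $\det\mathcal X_1$ give
\[
\det(H-z)\det(1-iM)=\det W\det(1+iJ)\,.
\]
Keep the gauge fixed and let $z$ vary in $\C_+$. The spectra of $H-z$ and $W$ lie in the lower half-plane, and those of $1-iM$ and $1+iJ$ lie in the right half-plane. So the traces of the logarithms are continuous in $z$, and
\begin{equation}
\label{eq:logdet}
\tr\log(H-z)+\tr\log(1-iM)=\tr\log W+\tr\log(1+iJ)
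\end{equation}
holds up to a constant. The constant is zero, since $M\to-J$ and $W=-z+O(1)$ as $z\to i\infty$.

Let $u_j$ be the eigenvalues of $U$ and write $w_j=y_\ell(u_j)$. We have
\[
(1-iM)^{-1}=\frac{1-U}2=\frac{\ell+1}{2\ell}(1-rU)(1-Y_\ell)\,,
\]
and the numbers $1-ru_j$ and $1-w_j$ have positive real parts. With $h(u)=\log(1-ru)-y_\ell(u)$, the imaginary part of \eqref{eq:logdet} therefore reads
\begin{align*}
-\pi\tr\theta_z(H)={}&\Im\big[\tr\log W+\tr\log(1+iJ)+\tr h(U)\big]\\
&+\sum_j\Im\big[\log(1-w_j)+w_j\big]\,.
\end{align*}
A term of the last sum is bounded by $|w_j|^2$ if $|w_j|\le1/2$, and by $(\pi+1)/2$ in any case. Hence the sum is bounded by $9\sum_j|w_j|^2\le9\sum_j\Re w_j=9\tr Q$.

For $k\ge1$ the $k$-th Taylor coefficient of $h$ is bounded by $2r^{k-1}$. So the Taylor polynomial $\hat h$ of degree $T\ell$ satisfies $\|h(U)-\hat h(U)\|\le(\ell+1)\ee^{-2T}$. We set
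\[
F_x=-\frac1\pi\Im\Big[\log W_{xx}+\frac12\sum_{e\ni x}\tr\big(\log(1+iJ_e)+\hat h(U)_e\big)\Big].
\]
If $\hat h$ is replaced by $h$, this expression is bounded by $C(1+\deg x)$. Indeed, $|\Im h|\le\pi/2+1$ on the unit disc, and so $\|\Im h(U)\|\le\pi/2+1$ by the dilation theorem recalled below. We truncate $F_x$ at this bound, which does not increase its distance from the expression with $h$. This proves the estimate for the first term.

We turn to the Green function. Write $M+i\ell=S+iD$ with $S=\Re M$ and $D=\Im M+\ell$. By \eqref{eq:iminv},
\[
Q=1+\ell\Im(M+i\ell)^{-1}\ge1-\ell D^{-1}=D^{-1}\Im M\,.
\]
Moreover $\|D^{1/2}(M+i\ell)^{-1}D^{1/2}\|\le1$, and $D$ is real. Hence \eqref{eq:Gs} and \eqref{eq:ward} give the following bound for the trace norm:
\[
\eta\|\Gamma-\Gamma_\ell\|_1\le2\eta\|D^{-1/2}B\Gamma\|_{\rm HS}^2=\tr(D^{-1}\Im M)\le\tr Q\,.
\]
On the other hand $\Gamma_1=W^{-1}$, so that \eqref{eq:Gs} and \eqref{eq:Ulocal} imply
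\begin{align*}
\Gamma_\ell&=W^{-1}+X^\top\big[(M+i)-(M+i)^2(M+i\ell)^{-1}\big]X\\
&=W^{-1}+2ir\,X^\top(1-rU)^{-1}X\,.
\end{align*}
Let $\hat\Gamma_x$ be the diagonal entry at $x$ of the matrix obtained by replacing $(1-rU)^{-1}$ by $\sum_{k\le T\ell}r^kU^k$. Since $\eta\|X\|^2\le1$, we get $\eta|(\Gamma_\ell)_{xx}-\hat\Gamma_x|\le(\ell+1)\ee^{-2T}$. This difference vanishes at isolated vertices, and there are at most $2m$ other vertices. This proves the estimate for the second term. The statement about the dependence of $F_x$ and $\hat\Gamma_x$ follows from Lemma~\ref{lem:local}.
\end{proof}

\subsection{The resonant direction at an edge}

We have to find a gauge for which $\tr Q$ is small. We first collect some properties of $Q$ that hold on every graph.

For a function $f(u)=\sum_{k\in\Z}f_ku^k$ on the unit circle with summable coefficients, set
\[
f[U]=\sum_{k\ge0}f_kU^k+\sum_{k>0}f_{-k}(U^*)^k\,.
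\]
By the dilation theorem of Sz.-Nagy \cite[Chapter~I]{NagFoi70}, there is a unitary operator on a larger space whose $k$-th power compresses to $U^k$ for all $k\ge0$. Hence $f\ge0$ implies $f[U]\ge0$. We define
\[
\Phi=\varphi[U]\,,\qquad \varphi(u)=\big|y_\ell(u)(1-r^\ell u^\ell)\big|^2\,.
\]
The function $\varphi$ is a trigonometric polynomial of degree $\ell$ with real coefficients $\varphi_k=\varphi_{-k}$. Thus $\Phi$ is real and symmetric.

\begin{lemma}
\label{lem:Q}
For every gauge the following statements hold.
\begin{enumerate}
\item For $s\ge\ell$ we have $0\le Q_s\le Q\le1$.
\item We have $Q/2\le\Phi\le2Q$. The block $\Phi_e$ does not change if the network and the gauge are restricted to $\mathcal D_\ell(e)$.
\item Let $A$ be a symmetric gauge with $1/3\le A^2\le3$, and let $\tilde Q$ belong to the gauge $Ag$. Then $\frac13AQA\le\tilde Q\le3AQA$.
\end{enumerate}
\end{lemma}

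\begin{proof}
Since $Q_s=(\Re y_s)[U]$, the inequalities in (1) and (2) follow from \eqref{eq:circle} and from $r^\ell\le\ee^{-2}$. For $k\le\ell$ the block $(U^k)_e$ is a sum over closed walks of $k$ steps from edge to edge. These walks stay within $\ell/2$ steps of $e$. Since $\ell/2+1\le\ell$, Lemma~\ref{lem:local} gives the second claim in (2).

Statement (3) holds for every matrix $M$ with $\Im M\ge0$. By continuity we may assume that $M$ is invertible. Then $Z=-\ell M^{-1}$ has nonnegative imaginary part, and
\[
Q=-\Im(Z+i)^{-1}\,,\qquad \tilde Q=-A\,\Im(Z+iA^2)^{-1}A\,.
\]
The positive matrices $\Im Z+1$ and $\Im Z+A^2$ are comparable within a factor of $3$, and so are their inverses. The claim follows from \eqref{eq:iminv}.
\end{proof}

The following lemma is the only place where the absence of cycles is used. It rests on a form of the classical identity for the determinant of the Weyl matrix of a one-dimensional operator.

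\begin{lemma}
\label{lem:bridge}
Assume that the edge $e$ lies on no cycle of length at most $2\ell+2$. Then, for every gauge, the smaller eigenvalue of $\Phi_e$ is at most $2/\ell$.
\end{lemma}

\begin{proof}
We first note that $e=xy$ lies on no cycle of $\mathcal D_\ell(e)$. Indeed, after removing $e$, every vertex of $\mathcal D_\ell(e)$ is still within distance $\ell$ of $x$ or of $y$. A path from $x$ to $y$ would therefore contain a vertex within distance $\ell$ of $x$ that is equal or adjacent to a vertex within distance $\ell$ of $y$. This would give a cycle of length at most $2\ell+2$ through $e$.

By Lemma~\ref{lem:Q}(2) we may replace the network by $\mathcal D_\ell(e)$. So it suffices to show that the smaller eigenvalue of $Q_e$ is at most $1/\ell$ if $e$ lies on no cycle at all.

Let $B_f$ denote the two rows of $B$ that belong to the edge $f$. We eliminate from $\mathcal X_\ell$ the variables of all edges $f\ne e$. This replaces $H-z$ by
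\[
\tilde H=H-z-2\sum_{f\ne e}B_f^\top(J_f-i\ell)^{-1}B_f\,.
\]
The matrix $\tilde H$ is complex symmetric and supported on the same graph, and it satisfies $\Im\tilde H\le-\eta$ and $\tilde H_{xy}=H_{xy}$. By \eqref{eq:row},
\[
\big((M+i\ell)^{-1}\big)_e=(\tilde M+i\ell)^{-1}\,,\qquad \tilde M=2B_e\tilde H^{-1}B_e^\top-J_e\,,\qquad \Im\tilde M\ge0\,.
\]
There is no path from $x$ to $y$ other than $e$. Hence the $2\times2$ block of $\tilde H^{-1}$ on $\{x,y\}$ is the inverse of a matrix of the form
\[
Z=\begin{pmatrix}a&H_{xy}\\ H_{xy}&c\end{pmatrix}.
\]
Using $\det g_e=1$ we compute
\begin{align*}
\det\tilde M&=\det\big(2|H_{xy}|Z^{-1}-(J_0)_e\big)\\
&=\frac{\det\big(2|H_{xy}|-Z(J_0)_e\big)}{\det Z}=\frac{H_{xy}^2-ac}{ac-H_{xy}^2}=-1\,.
\end{align*}
So there is a unit vector $v\in\C^2$ with $\|\tilde Mv\|\le1$. Since $(Y_\ell)_e=(\tilde M+i\ell)^{-1}\tilde M$ and $\|(\tilde M+i\ell)^{-1}\|\le1/\ell$, we obtain $(v,Q_ev)\le1/\ell$.
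\end{proof}

\subsection{Local construction of the gauge}

We define gauges $g^{(k)}$ recursively, starting from $g^{(0)}=1$. Objects that belong to $g^{(k)}$ carry the superscript $(k)$. Let $P^{(k)}_e$ be the orthogonal projection onto the eigenspace of the smaller eigenvalue of $\Phi^{(k)}_e$. If the two eigenvalues coincide, let $P_e^{(k)}$ be half the identity. We set
\[
P^{(k)}=\bigoplus_eP_e^{(k)}\,,\qquad K^{(k)}=2P^{(k)}-1\,,\qquad g^{(k+1)}=\ee^{K^{(k)}/2}g^{(k)}\,.
\]
The blocks of $K^{(k)}$ are real, symmetric, and traceless, so $g^{(k+1)}$ is again a gauge. The construction commutes with isomorphisms of networks. By Lemma~\ref{lem:Q}(2) and induction, $g_e^{(k)}$ is a Borel function of $\mathcal D_{k\ell}(e)$.

\begin{proposition}
\label{pro:descent}
Let $T=\lceil4L\rceil$ and assume that $2\ell+2\le R$. Then
\[
\frac1T\sum_{k=T}^{2T-1}\tr Q^{(k)}\le C\Big(\frac m\ell+b\Big).
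\]
\end{proposition}

\begin{proof}
If $e$ lies on no cycle of length at most $R$, then Lemma~\ref{lem:Q}(2) and Lemma~\ref{lem:bridge} give $\tr(P_e^{(k)}Q_e^{(k)})\le2\tr(P_e^{(k)}\Phi_e^{(k)})\le4/\ell$. For the other edges this trace is at most $1$. Hence, for all $k$,
\begin{equation}
\label{eq:PQ}
\tr(P^{(k)}Q^{(k)})\le\frac{4m}\ell+b\,.
\end{equation}

We interpolate between the gauges. For $k\le a\le k+1$ let $M(a)$ and $Q_s(a)$ belong to the gauge $\ee^{(a-k)K^{(k)}/2}g^{(k)}$. By Lemma~\ref{lem:Q}(1) and (3), and since $K^{(k)}$ commutes with $P^{(k)}$, we have for $s\ge\ell$
\begin{equation}
\label{eq:interp}
\tr(P^{(k)}Q_s(a))\le9\tr(P^{(k)}Q^{(k)})\,,\qquad \tr Q_\ell(a)\ge\tfrac19\tr Q^{(k)}\,.
\end{equation}
Now consider the function
\[
\Psi(a)=\ln\left|\det\left(1-\frac{iM(a)}{s(a)}\right)\right|,\qquad s(a)=\ell\max\{1,\ee^{2L-a/2}\}\,.
\]
It is nonnegative, because $\Im M(a)\ge0$. Since $\|M(0)\|\le1+2d/\eta\le\ee^{2L}$, we have $\Psi(0)\le2m/\ell$.

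For $k<a<k+1$ the derivative of $M(a)$ is $\frac12(K^{(k)}M(a)+M(a)K^{(k)})$, and $(1-iM/s)^{-1}(-iM/s)=Y_s$. Thus, except at finitely many points,
\begin{align*}
\frac{d\Psi}{da}&=\tr\big(K^{(k)}Q_{s(a)}(a)\big)-\frac{d\ln s}{da}\,\tr Q_{s(a)}(a)\\
&\le2\tr\big(P^{(k)}Q_{s(a)}(a)\big)-\frac12\tr Q_{s(a)}(a)\,.
\end{align*}
We integrate this over $[0,2T]$ and note that $s(a)=\ell$ for $a\ge T$. With \eqref{eq:PQ} and \eqref{eq:interp} we find
\[
\frac1{18}\sum_{k=T}^{2T-1}\tr Q^{(k)}\le\frac{2m}\ell+36\,T\Big(\frac{4m}\ell+b\Big),
\]
which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}

Let $T=\lceil4L\rceil\le5L$ and $\ell=\lfloor R/4T\rfloor$. If $\ell<2$, then $R<40L$. In this case we let $F$ and $\hat\Gamma$ take the exact values $\theta_z(H_{xx})$ and $(H_{xx}-z)^{-1}$ at isolated vertices and the value zero elsewhere. The total error is at most $4m$.

If $\ell\ge2$, then $1/\ell\le40L/R$ and $2\ell+2\le R$. Moreover $\ell\,\ee^{-2T}\le1/R$, since $L\ge\ln R$. We apply Lemma~\ref{lem:approx} to each of the gauges $g^{(k)}$ with $T\le k<2T$, and we average the numbers $F_x$ and $\hat\Gamma_x$ over $k$. The averages are Borel functions of $H_{xx}$ and of the networks $\mathcal D_{3T\ell}(e)$ with $e\ni x$. Since $3T\ell+1\le R$, they are functions $F$ and $\hat\Gamma$ of $B_R(x)$. Proposition~\ref{pro:descent} now gives the claimed estimate. Finally, we project $\hat\Gamma$ onto the disc of radius $1/\eta$. This does not increase the error, because $|\Gamma(x,z)|\le1/\eta$. \qed

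\section{Bounds on the rate of convergence}
\label{sec:proofs}

We return to the setting of Section~\ref{sec:results}. The functions $F$ and $\hat\Gamma$ are the same for all networks, and this allows us to compare $H$ with $H'$.

\subsection{Passage to the limit}

\begin{proposition}
\label{pro:compare}
Let $L\ge\ln(3dR)$ and $z=t+i\eta$ with $\eta\ge\ee^{-L}$. Then
\[
\Big|\int\theta_z\,d\sigma-\int\theta_z\,d\sigma'\Big|+\eta\,\E|\Gamma(o,z)-\Gamma'(o',z)|\le C\varepsilon\,.
\]
\end{proposition}

\begin{proof}
The finitely supported functions form a core for every operator in $\mathcal G_d$. So local convergence of rooted networks implies weak convergence of the measures $\mu_o$. In particular, $\Gamma(o,z)$ and $\int\theta_z\,d\mu_o$ are bounded continuous functions of the rooted network.

The functions $F$ and $\hat\Gamma$ need not be continuous, so we discretize the entries. Let $\delta>0$ be such that, almost surely, no entry of $H$ or $H'$ is a nonzero multiple of $\delta$. This excludes only countably many values. Round all entries toward zero to multiples of $\delta$, keeping the graphs. The rounded networks are local limits of the rounded finite networks. The number $\beta$ is unchanged and $\tau$ does not increase. The operators change by at most $(d+1)\delta$ in norm. Since $\delta$ can be taken arbitrarily small, it suffices to prove the claim for the rounded networks.

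On networks with entries in $\delta\Z$, every function of $B_R(o)$ is continuous. A finite network in $\mathcal G_d$ with $n$ vertices has $m\le dn$, and $b$ is at most $d$ times the number of vertices on cycles of length at most $R$. We divide the estimate of Theorem~\ref{thm:det} by $n$ and pass to the limit. This gives
\[
\Big|\int\theta_z\,d\sigma-\E F(B_R(o))\Big|+\eta\,\E\big|\Gamma(o,z)-\hat\Gamma(B_R(o))\big|\le Cd\Big(\frac LR+\beta\Big).
\]
The same holds for $H'$, with $\beta$ replaced by $\beta+\tau$. The two balls agree with probability $1-\tau$, and we have $|F|\le Cd$ and $\eta|\hat\Gamma|\le1$. The claim follows.
\end{proof}

\subsection{Proof of the main results}

We use that, for $a>0$,
\begin{equation}
\label{eq:step}
\big|\theta_{t+i\eta}(\lambda)-\chi_{(-\infty,t]}(\lambda)\big|\le\frac\eta a\qquad\text{if }|\lambda-t|\ge a\,.
\end{equation}
We also note that $\ee^{-L}\le1/R\le\varepsilon$, and that replacing $L$ by $2L$ or $3L$ changes $\varepsilon$ by a bounded factor.

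\begin{proof}[Proof of Theorem~\ref{thm:ids}]
Let $\eta=\ee^{-2L}$, $a=\ee^{-L}/2$, and $z=t+a+i\eta$. By \eqref{eq:step} and Proposition~\ref{pro:compare}, applied with $2L$,
\[
N'(t)\le\int\theta_z\,d\sigma'+2\ee^{-L}\le\int\theta_z\,d\sigma+C\varepsilon\le N(t+2a)+C\varepsilon\,.
\]
The lower bound follows in the same way with $z=t-a+i\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The bound \eqref{eq:green} is part of Proposition~\ref{pro:compare}. To prove \eqref{eq:local} let $\eta=\ee^{-3L}$ and $a=\ee^{-2L}$. We have
\begin{equation}
\label{eq:integral}
\int\theta_{t+i\eta}\,d\mu_o=\frac12-\frac1\pi\int_\eta^\infty\Re\Gamma(o,t+iy)\,dy\,,
\end{equation}
and the same identity holds for $H'$. We estimate the expected absolute difference of these two quantities. The event $B_R(o)\ne B_R(o')$ contributes at most $\tau$. By \eqref{eq:green}, applied with $3L$, the range $\eta\le y\le2d$ contributes at most $C\varepsilon\ln(2d/\eta)\le CL\varepsilon$. For $y\ge2d$ we expand the resolvents in powers of the off-diagonal parts, which have norm at most $d$. If the two balls agree, then so do the terms of order at most $R$. Hence
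\[
|\Gamma(o,t+iy)-\Gamma'(o',t+iy)|\le\frac4y\Big(\frac dy\Big)^{R+1},
\]
and this range contributes at most $C/R$. Altogether the expected difference is at most $CL\varepsilon$.

By \eqref{eq:step}, the left-hand side of \eqref{eq:integral} differs from $\mu_o((-\infty,t])$ by at most $\mu_o([t-a,t+a])+\ee^{-L}$. So the left-hand side of \eqref{eq:local} is at most
\[
CL\varepsilon+\sigma([t-a,t+a])+\sigma'([t-a,t+a])\,.
\]
Theorem~\ref{thm:ids}, applied with $2L$, bounds the last term by $\sigma([t-3a,t+3a])+C\varepsilon$. Since $3a\le\ee^{-L}$, this proves \eqref{eq:local}.
\end{proof}

\subsection{Proof of the corollaries}

Assume that $\beta+\tau\le1/R$, so that $\varepsilon\le2dL/R$. In this subsection constants may depend on the parameters listed in the corollaries. Write $I_L(t)=[t-\ee^{-L},t+\ee^{-L}]$. For $L\ge\ln(3dR)$ the two theorems give
\begin{align}
\label{eq:cor1}
|N(t)-N'(t)|&\le CL/R+\sigma(I_L(t))\,,\\
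\label{eq:cor2}
\E\left|\mu_o((-\infty,t])-\mu'_{o'}((-\infty,t])\right|&\le CL^2/R+2\sigma(I_L(t))\,.
\end{align}

Corollary~\ref{cor:holder} follows with $L=\alpha^{-1}\ln(3dR)$.

In the setting of Corollary~\ref{cor:schr}, Lemma~\ref{lem:logholder} gives $\sigma(I_L(t))\le C/L$. We choose $L=R^{1/2}+\ln(3dR)$ in \eqref{eq:cor1} and $L=R^{1/3}+\ln(3dR)$ in \eqref{eq:cor2}.

It remains to prove Corollary~\ref{cor:adj}. By Lemma~\ref{lem:integer} the interval $I_L(t)$ has $(\sigma+\sigma')$-measure at most $CL^{-1/2}$ after one point is removed. So one of the intervals $(t-\ee^{-L},t]$ and $(t,t+\ee^{-L}]$ has $(\sigma+\sigma')$-measure at most $CL^{-1/2}$. Let $t_0$ be the midpoint of this interval, which then contains $I_{L+1}(t_0)$. Replacing $t$ by $t_0$ changes the left-hand sides of \eqref{eq:cor1} and \eqref{eq:cor2} by at most $CL^{-1/2}$. We apply these two bounds at $t_0$ with $L+1$ in place of $L$ and obtain
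\[
\Delta\le C\big(L/R+L^{-1/2}\big)\,,\qquad \Delta_{\rm loc}\le C\big(L^2/R+L^{-1/2}\big)\,.
\]
The choices $L=R^{2/3}+\ln(3dR)$ and $L=R^{2/5}+\ln(3dR)$ complete the proof. \qed

\appendix

\section{Auxiliary results}

The two estimates below are of a known type. We include proofs of the forms that we use.

\subsection{Integer matrices}

The following discriminant argument is the one behind the uniform convergence proved in \cite{AbeThoVir}.

\begin{lemma}
\label{lem:integer}
Let $\sigma$ and $\sigma'$ be the densities of states of the adjacency matrices of two sofic random graphs with degrees at most $d$, and let $\nu=(\sigma+\sigma')/2$. For $t\in\R$ and $L>0$ there is a point $\lambda_0$ such that
\[
\nu\big(I_L(t)\setminus\{\lambda_0\}\big)\le\big(\ln(2d)/L\big)^{1/2}\,.
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}
\label{eq:energy}
\iint_{\lambda\ne\lambda'}\ln\frac{2d}{|\lambda-\lambda'|}\,\nu(d\lambda)\nu(d\lambda')\le\ln(2d)\,.
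\end{equation}
For two finite graphs, $\nu$ is supported on algebraic integers and gives equal mass to conjugates. Then $\iint_{\lambda\ne\lambda'}\ln|\lambda-\lambda'|\,\nu(d\lambda)\nu(d\lambda')$ is a nonnegative combination of logarithms of absolute values of resultants and discriminants. These are nonzero integers, so \eqref{eq:energy} holds. The integrand in \eqref{eq:energy}, extended by zero to the diagonal, is nonnegative and lower semicontinuous on $[-d,d]^2$. Hence the inequality passes to weak limits.

For distinct points of $I=I_L(t)$ the integrand is at least $L$. Let $\lambda_0\in I$ be a point of maximal mass. Then
\[
\nu(I\setminus\{\lambda_0\})^2\le\nu(I)^2-\sum_{\lambda\in I}\nu(\{\lambda\})^2\le\frac{\ln(2d)}L\,.\qedhere
\]
\end{proof}

\subsection{Invariant potentials on the regular tree}

Logarithmic continuity of the density of states goes back to Craig and Simon \cite{CraSim83}; see \cite{Bor26} for recent results on unimodular graphs. The use of invariant families of lines is taken from \cite{BorSenVir17}.

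\begin{lemma}
\label{lem:logholder}
Let $H$ be as in Corollary~\ref{cor:schr}. Then $\sigma(I_L(t))\le C/L$ for all $t\in\R$ and $L\ge1$, with a constant that depends only on $d$ and $v_0$.
\end{lemma}

\begin{proof}
Independently of the potential, choose a uniformly random proper coloring of the edges of $\mathcal T_d$ with $d$ colors. The edges of the first two colors form disjoint two-sided infinite paths that cover all vertices. Orient each path by a fair coin. The resulting marked tree is unimodular, hence a local limit of finite marked graphs \cite{BenLyoSch15}. We may assume that these have degrees at most $d$ and potentials bounded by $v_0$.

On such a graph with $n$ vertices, the oriented edges agree with the arrows of a permutation, up to $o(n)$ exceptions. Let $\Pi_n$ be the matrix of this permutation, and let $A_n$ be the sum of the potential and the adjacency matrix of the unoriented edges. For $|w|=1$ set
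\[
H_n(w)=A_n+w\Pi_n+w^{-1}\Pi_n^\top\,.
\]
These matrices are Hermitian and uniformly bounded. On a tree the phases $w$ can be removed by a diagonal unitary transformation. Hence, for every $w$, the eigenvalue distribution of $H_n(w)$ converges weakly to $\sigma$.

Let $z\in\C_+$. The function $w^n\det(H_n(w)-z)$ is a polynomial in $w$ with value $\pm1$ at $w=0$. By Jensen's formula, the mean of $\ln|\det(H_n(w)-z)|$ over the unit circle is nonnegative. Dividing by $n$ and passing to the limit we get
\[
\int\ln|\lambda-z|\,\sigma(d\lambda)\ge0\,.
\]
We may assume that $|t|\le d+v_0+1$, since otherwise $\sigma(I_L(t))=0$. With $z=t+i\ee^{-L}$ the last inequality gives $\sigma(I_L(t))(L-\ln\sqrt2)\le\ln(2d+2v_0+2)$.
\end{proof}

\end{document}
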